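\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Par}[Thm]{ }
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\word}{\text{\rm w-ord}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Mm}{\mathrm{\underline{Max}\,mult}}

\begin{document}

\title{Nash multiplicities and the whole resolution function}
\author{Claude}
\date{Autonomous unpublished manuscript}
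\maketitle

\begin{abstract}
Bravo, Encinas and Pascual-Escudero proved that the first invariant refining the multiplicity in constructive resolution can be computed from Nash multiplicity sequences of arcs.

We compute all the invariants. Our formula uses the length of the first step of the Nash multiplicity sequence of an arc and the dimensions of its truncations. It gives Hironaka's order functions in every dimension over any perfect field. In characteristic zero it also gives the resolution function, exceptional divisors included, at every stage of the algorithm.
\end{abstract}

\section*{Introduction}

Let $X$ be a singular variety of dimension $d$ over a perfect field $k$. In characteristic zero, the centers of a constructive resolution of $X$ are selected by a string of numerical invariants. To define them one chooses an embedding, equations, and a flag of projections or of hypersurfaces of maximal contact. In this paper the whole string is computed on the space of arcs of $X$, by a formula that involves none of these choices.

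\subsubsection*{Resolution invariants}

Let $\xi$ be a point of the set $\Mm(X)$ where the multiplicity takes its maximum value $m$. Near $\xi$ this set is described by a Rees algebra on a smooth scheme of dimension $d$, whose order is denoted by $\ord^{(d)}_\xi(X)$. Rescaling the algebra and eliminating one variable at a time, one obtains \textit{Hironaka's order functions}
\begin{equation}\label{eq:string}
\ord^{(d)}_\xi(X),\ \ord^{(d-1)}_\xi(X),\ \ldots,\ \ord^{(1)}_\xi(X).
\end{equation}
The string stops earlier if the value $\infty$ occurs. In characteristic zero it determines the first center of the resolution \cite{EV,V14}. Bravo and Villamayor \cite{BV} defined it in every characteristic. After the first blow up, the algorithm replaces $\ord^{(e)}$ by a pair $(\word^{(e)},n^{(e)})$ that takes the exceptional divisors into account.

\subsubsection*{Arcs}

Lejeune-Jalabert \cite{LJ} and Hickel \cite{Hi} attached to an arc $\psi$ through $\xi$ its \textit{Nash multiplicity sequence} $m=m_0\geq m_1\geq\cdots$. The number $\rho_{X,\psi}$ of terms equal to $m$ is the \textit{persistence} of $\psi$. It is the integral part of a rational number $r_{X,\psi}$. Bravo, Encinas and Pascual-Escudero proved that
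\begin{equation}\label{eq:BEP}
\ord^{(d)}_\xi(X)=\min_\psi \frac{r_{X,\psi}}{\ord(\psi)},
\end{equation}
first in characteristic zero \cite{BEP1} and then over perfect fields \cite{BEP2}. In \cite{BEP3} they located arcs attaining the minimum in contact loci. The boundedness of the quotient was studied in \cite{PE}, and in \cite{BBE} formula (\ref{eq:BEP}) was combined with the Samuel slope to compute a variant of $\ord^{(d)}$ in positive characteristic. Of the terms of (\ref{eq:string}), these results compute only the first.

\subsubsection*{Our results}

The orders and Nash multiplicity sequences of all the arcs through $\xi$ do not determine the second term of (\ref{eq:string}); see Example \ref{ex:necessary}. The missing information is found in the truncations of the arcs. For $1\leq e\leq d$, let $\sigma_e(\psi)$ be the first $s\geq1$ such that the coefficients of $t^s$ in $\psi$ have transcendence degree at least $e$ over the preceding coefficients. We call $\sigma_1\leq\dots\leq\sigma_d$ the \textit{thresholds} of $\psi$.

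\medskip
\noindent\textbf{\textit{Main Theorem (\ref{thm:main}):}} Let $X$ be a singular variety of dimension $d$ over a perfect field, and let $\xi\in\Mm(X)$. Then
$$\bigl(\ord^{(d)}_\xi(X),\ldots,\ord^{(1)}_\xi(X)\bigr)=
\max_\psi\left(\frac{\rho_{X,\psi}}{\sigma_d(\psi)},\frac{\sigma_d(\psi)}{\sigma_{d-1}(\psi)},\ldots,\frac{\sigma_2(\psi)}{\sigma_1(\psi)}\right).$$
The maximum is lexicographic and is taken over the arcs through $\xi$ with $\sigma_d(\psi)\leq\rho_{X,\psi}<\infty$. If the string ends with $\infty$, the formula holds for its finite terms, and the next quotient is unbounded on the arcs that attain them.
\medskip

For instance, take the surface $x^2=y^3+z^7$ in characteristic zero, and an arc for which $z$ and $y$ are generic series of orders $6$ and $14$. Then $(\sigma_1,\sigma_2,\rho)=(6,14,21)$, and the invariants are $21/14=3/2$ and $14/6=7/3$.

In characteristic zero the formula extends to every stage of the algorithm (Theorem \ref{thm:stages}). One subtracts from each numerator the order of the arc along the exceptional monomial, and counts the old exceptional divisors along which the order is at least $\sigma_e$. Hence all the centers of the resolution are determined by arcs. This extension is false in positive characteristic (Example \ref{ex:charp}).

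We recover (\ref{eq:BEP}) from a two-sided inequality (Corollary \ref{cor:BEP}). We also show that, when the invariants are finite, the extremal arcs single out at most $m$ divisors over $X$, in any characteristic (Corollary \ref{cor:divisors}).

The description of a resolution invariant as a lexicographic maximum has a precedent in the maximal admissible weighted centers of \cite{ATW,McQ}. These are defined by coordinates on a smooth ambient space of characteristic zero. Dimensions of truncations are the basis of the notions of codimension in arc spaces used in \cite{ELM,dFD}. Our tools are Villamayor's elimination theory, Gauss valuations, and Epp's elimination of wild ramification.

Section 1 recalls the resolution invariants. In Section 2 we define thresholds and state the theorems. Section 3 studies the values of Rees algebras along arcs and reduces both theorems to a single statement. This statement is proved in Section 4, which ends with consequences and examples.

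\section{Rees algebras and resolution functions}

\subsection{Rees algebras}

\begin{Par}\textbf{Notation and conventions.}
The field $k$ is perfect, and $X$ is a $k$-variety of dimension $d$ and maximum multiplicity $m>1$. We work \'etale locally. The \textit{germ} of a variety at a point $\xi$, closed or not, is the spectrum of the strict henselization of its local ring. We write $V^{(n)}$ for a germ of a smooth $n$-dimensional variety, and keep the letter $\xi$ for the images of $\xi$.

\textit{Coordinates} on $V^{(n)}=\Spec(R)$ are elements $z_1,\dots,z_n$ defining an \'etale map to $\mathbb A^n_k$. Their Hasse derivatives $\partial^\alpha$ form a basis of the differential operators over $k$. The order $\nu_\xi(g)$ of $g\in R$ is the least $|\alpha|$ for which $\partial^\alpha g$ is a unit.
\end{Par}

A \textit{Rees algebra} is an algebra $\G=R[g_1W^{b_1},\dots,g_rW^{b_r}]\subset R[W]$ with $b_i\geq1$. Its \textit{order} is $\ord_\xi\G=\min_i\nu_\xi(g_i)/b_i$, and $\xi\in\Sing(\G)$ means that $\ord_\xi\G\geq1$. We write $\G=0$ if all the $g_i$ vanish. We use three operations:
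\begin{itemize}
\item $\G\odot\mathcal H$ is the algebra generated by $\G$ and $\mathcal H$;
\item for $w=p/q>0$, the \textit{twist} $\G(w)$ is generated by the $g_i^qW^{pb_i}$, and is well defined up to integral closure;
\item $\Diff(\G)$ is generated by the $\partial^\alpha g_i\,W^{b_i-|\alpha|}$ with $|\alpha|<b_i$.
\end{itemize}
The algebra $\G$ is \textit{differential} if $\G=\Diff(\G)$. Two algebras $\G$ and $\mathcal H$ are \textit{weakly equivalent} if $\Diff(\G)$ and $\Diff(\mathcal H)$ have the same integral closure. By \cite[Theorem 3.11]{BGV}, this holds exactly when their singular loci agree after all sequences of permissible blow ups and smooth morphisms.

\subsection{Elimination algebras}

\begin{Def}\label{def:transv}
Let $\G$ be a differential Rees algebra on a smooth germ $V=\Spec(R)$, with $\xi\in\Sing(\G)$. A morphism of smooth germs $\beta:V\to V'=\Spec(R')$ is \textit{transversal} for $\G$ if it is a germ of the projection $V'\times\mathbb A^c\to V'$, with fiber coordinates $x_1,\dots,x_c$, and there are elements
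$$f_iW^{b_i}\in\G,\qquad f_i\in R'[x_i]\text{ monic of degree }b_i\geq 1\qquad(i=1,\dots,c).$$
The \textit{elimination algebra} is then $\mathcal R=\G\cap R'[W]$.
\end{Def}

Since $\nu_\xi(f_i)\geq b_i$, the rings $R$ and $R'$ have the same residue field. After translating $x_i$ we have
\begin{equation}\label{eq:monic}
f_i=x_i^{b_i}+\textstyle\sum_{j\geq1} a_{ij}x_i^{b_i-j},\qquad \nu_\xi(a_{ij})\geq j.
\end{equation}
Thus, if $I=(f_1,\dots,f_c)$, the ring $R/I^N=R'[x_1,\dots,x_c]/I^N$ is local and finite over $R'$ for every $N\geq1$.

\begin{Thm}[Villamayor]\label{thm:elim}
The algebra $\mathcal R$ is a differential Rees algebra, and the image of $\G$ in $(R/I)[W]$ is integral over $\mathcal R$.
\end{Thm}

This follows by applying \cite[Theorem 4.11]{V07} to one variable at a time; see also \cite[3.8]{BEP2}.

\begin{Par}\label{par:pres}\textbf{Local presentations.}
Let $\xi\in\Mm(X)$. By \cite[Theorem 7.1]{V14}, the germ of $X$ embeds in a smooth germ $V^{(n)}$ carrying a differential algebra $\G_X$ with the following properties.
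\begin{enumerate}
\item $\Sing(\G_X)$ is the set of points of multiplicity $m$. This remains so after field extensions, smooth morphisms and permissible blow ups.
\item There is a transversal projection $V^{(n)}\to V^{(d)}$ whose polynomials $f_i$ vanish on $X$. The induced map $X\to V^{(d)}$ is finite of generic rank $m$.
\end{enumerate}
Let $\G^{(d)}$ be the elimination algebra. It is not zero: otherwise, by Theorem \ref{thm:elim}, $\G_X$ would vanish on $X$, and the generic point of $X$ would have multiplicity $m$.
\end{Par}

\begin{Par}\label{par:orders}\textbf{Hironaka's order functions.}
Suppose that $\G^{(e)}$ has been defined on $V^{(e)}$, and put
$$\ord^{(e)}_\xi(X)=w_e=\ord_\xi\G^{(e)}\geq1.$$
If $w_e<\infty$ and $e>1$, the algebra $\Diff(\G^{(e)}(w_e))$ has order one. By Weierstrass preparation it admits a transversal projection $V^{(e)}\to V^{(e-1)}$. (For $\xi$ not closed, choose the projection at a general closed point of its closure.) We let $\G^{(e-1)}$ be its elimination algebra. This defines the string (\ref{eq:string}); see \cite{BV}.
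\end{Par}

\subsection{Algorithmic resolution}\label{sub:alg}

Suppose that $k$ has characteristic zero. The algorithm of \cite{EV}, applied to $\G^{(d)}$ with empty initial boundary, gives blow ups $X=X_0\leftarrow X_1\leftarrow\cdots$ that eventually lower the maximum multiplicity. Starting again each time this happens, one resolves $X$ \cite{V14}. We recall how the center is chosen on a variety $X_j$ which still has maximum multiplicity $m$; see \cite{EV}, \cite[\S2]{BV} and \cite[\S10]{BGV}.

One constructs closed sets $\Mm(X_j)=M_{d+1}\supset M_d\supset\cdots$. Near each of its points, $M_{e+1}$ is described by a Rees algebra $\G^{(e)}$ on a smooth germ $V^{(e)}=\Spec(R_e)$. Up to integral closure,
\begin{equation}\label{eq:factor}
\G^{(e)}=R_e[JW^b],\qquad J=\prod_H h_H^{\,ba_H}\cdot\bar J,
\end{equation}
where the $h_H$ are equations of exceptional hypersurfaces $H$ and $a_H\in\frac1b\mathbb N$. Put
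\begin{equation}\label{eq:DN}
D_e=\sum_H a_HH,\qquad \N^{(e)}=R_e[\bar JW^b],
\end{equation}
with $D_e=0$ if $J=0$. The function $t^{(e)}=(\word^{(e)},n^{(e)})$ on $M_{e+1}$ is given by
$$\word^{(e)}(\xi)=\ord_\xi\N^{(e)},\qquad n^{(e)}(\xi)=\#\{H\in E_e^-:\xi\in H\}.$$
Here $E_e^-$ consists of the boundary hypersurfaces in dimension $e$ that were already present when $\max\word^{(e)}$ took its current value. The set $M_e$ is the maximum locus of $t^{(e)}$.

The construction stops when $e=1$, or when $\max\word^{(e)}$ is $0$ or $\infty$. In these last two cases we put $E_e^-=\emptyset$. If $\max\word^{(e)}=0$, the center is obtained from $M_{e+1}$ and $D_e$ by a combinatorial rule. Otherwise the center is $M_e$.

The data $D_e$ and $E_e^-$ are only a record of values computed before. For example, $D_e$ is reset to zero when $(\max t^{(d)},\dots,\max t^{(e+1)})$ drops. Otherwise the blow up at $Y$ gives the new hypersurface the coefficient $\max\word^{(e)}+\sum_{H\supset Y}a_H-1$. Each $H$ defines a Cartier divisor on $X_j$ that depends only on the sequence of blow ups.

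The following definition, in which $k$ is again any perfect field, collects everything that we shall use from these constructions.

\begin{Def}\label{def:tower}
Let $1\leq\ell\leq d$. A \textit{tower} for $X$ at $\xi$, down to dimension $\ell$, consists of smooth germs $X\subset V^{(n)}\to V^{(d)}\to\dots\to V^{(\ell)}$ and the following data.
\begin{enumerate}
\item For $\ell\leq e\leq d$, an algebra $\G^{(e)}$ on $V^{(e)}=\Spec(R_e)$ factored as in (\ref{eq:factor}) and (\ref{eq:DN}), and a finite set $E_e$ of hypersurfaces of $V^{(e)}$ through $\xi$. We put $w_e=\ord_\xi\N^{(e)}$. We require $\G^{(d)}\neq0$, and $0<w_e<\infty$ for $e>\ell$.
\item A differential algebra $\G_X$ for which $V^{(n)}\to V^{(d)}$ is transversal, with polynomials $f_i$ vanishing on $X$. Its elimination algebra is weakly equivalent to $\G^{(d)}$.
\item For $\ell<e\leq d$, a differential algebra $\T^{(e)}$ weakly equivalent to
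\begin{equation}\label{eq:T}
\G^{(e)}\odot\N^{(e)}(w_e)\odot R_e[h_HW:H\in E_e],
\end{equation}
for which $V^{(e)}\to V^{(e-1)}$ is transversal. Its elimination algebra is weakly equivalent to $\G^{(e-1)}$.
\end{enumerate}
These conditions imply that $\xi\in\Sing(\G^{(e)})$ for all $e$.
\end{Def}

\begin{Rem}\label{rem:towers}
The construction in \ref{par:orders} is a tower with $D_e=0$ and $E_e=\emptyset$. Indeed, $\G^{(e)}$ is integral over $\G^{(e)}(w_e)$ because $w_e\geq1$.

In characteristic zero, the algorithm gives a tower for $X_j$ at any $\xi\in M_{\ell+1}$, with $E_e=\{H\in E_e^-:\xi\in H\}$. This is its usual inductive step. For (2), one takes the differential closure of the transform of $\G_X$ and the transforms of the $f_i$, and uses that in characteristic zero elimination commutes with permissible blow ups up to weak equivalence \cite[\S1.5]{BEP1}.

For (3), the algebra (\ref{eq:T}) is the one attached to the maximum of $t^{(e)}$. The algorithm provides a hypersurface of maximal contact $x=0$ for it, having normal crossings with the boundary hypersurfaces outside $E_e^-$. These are the only ones used in lower dimensions. Choose coordinates $(x,y)$ in which they are given by some of the $y_i$, and project by $y$. Then they are pull-backs from $V^{(e-1)}$, and (\ref{eq:T}) is weakly equivalent to $\T^{(e)}=R_e[xW]\odot\Diff(\G^{(e-1)})$.
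\end{Rem}

\section{Arc spaces, persistence and thresholds}

\subsection{Two sequences attached to an arc}

An \textit{arc through $\xi$} is a local $k$-homomorphism $\psi:\mathcal O_{X,\xi}\to K[[t]]$, where $K$ is any field extension of $k$. Enlarging $K$ affects nothing below, so we may take it algebraically closed. We write $v_\psi(g)=\ord_t\psi(g)$ and $\ord(\psi)=v_\psi(\mathfrak m_\xi)$. The order $v_\psi(D)$ along a rational combination $D$ of Cartier divisors is defined by local equations and linearity.

The graph of $\psi$ is an arc in $X_K\times\mathbb A^1_K$ through a rational point $\xi_0$. Blow up $\xi_0$, lift the graph, blow up its new center $\xi_1$, and so on. The multiplicities $m_s$ of the successive transforms at the points $\xi_s$ form the \textit{Nash multiplicity sequence}. The \textit{persistence} $\rho_{X,\psi}$ is the least $s$ with $m_s<m_0$, or $\infty$ if there is none.

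\begin{Def}
Let $K_s(\psi)\subset K$ be the algebraic closure of the field generated over $k$ by the coefficients of $1,t,\dots,t^s$ in all the series $\psi(g)$. For $s\geq1$ and $1\leq e\leq d$ put
$$\Delta_s(\psi)=\mathrm{trdeg}\bigl(K_s(\psi)/K_{s-1}(\psi)\bigr),\qquad
\sigma_e(\psi)=\inf\{s\geq1:\Delta_s(\psi)\geq e\}.$$
The numbers $\sigma_1(\psi)\leq\dots\leq\sigma_d(\psi)\leq\infty$ are the \textit{thresholds} of $\psi$. We also put $\sigma_{d+1}(\psi)=\rho_{X,\psi}$.
\end{Def}

Thus $\Delta_s(\psi)$ is the difference between the dimensions of the closures of the $s$-jet and the $(s-1)$-jet of $\psi$ in the jet schemes of $X$. An arc extends to the strict henselization of $\mathcal O_{X,\xi}$. This does not change the fields $K_s=K_s(\psi)$, because $K_s[t]/(t^{s+1})$ is strictly henselian. We may therefore work on germs.

\subsection{Statement of the results}

Let $\A_{d+1}$ be the set of arcs through $\xi$ with $\sigma_d(\psi)\leq\sigma_{d+1}(\psi)<\infty$.

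\begin{Thm}\label{thm:main}\textbf{(Main Theorem)}
Let $X$ be a singular variety of dimension $d$ over a perfect field, and let $\xi\in\Mm(X)$. For $e=d,d-1,\dots$, as long as $\ord^{(e)}_\xi(X)$ is defined,
$$\ord^{(e)}_\xi(X)=\sup_{\psi\in\A_{e+1}}\frac{\sigma_{e+1}(\psi)}{\sigma_e(\psi)}.$$
Here $\A_e\subset\A_{e+1}$ is defined recursively as the set of arcs attaining this supremum. It is not empty if the supremum is finite.
\end{Thm}

\begin{Thm}\label{thm:stages}
Suppose that $k$ has characteristic zero. Let $X_j$ be any stage of the algorithm of Section \ref{sub:alg}, let $\xi\in M_{e+1}$, and consider arcs in $X_j$ through $\xi$. Then
$$\word^{(e)}(\xi)=\sup_{\psi\in\A_{e+1}}\frac{\sigma_{e+1}(\psi)-v_\psi(D_e)}{\sigma_e(\psi)}.$$
If this number is finite, then in the lexicographic order
$$t^{(e)}(\xi)=\max_{\psi\in\A_{e+1}}\left(\frac{\sigma_{e+1}(\psi)-v_\psi(D_e)}{\sigma_e(\psi)},\ \#\{H\in E_e^-:v_\psi(H)\geq\sigma_e(\psi)\}\right).$$
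Here $\A_e\subset\A_{e+1}$ is defined recursively as the set of arcs attaining this maximum.
\end{Thm}

\section{Rees algebras along arcs}

\subsection{Points over valued fields}

By a \textit{valued field} we mean a field $F\supset k$ with a henselian valuation $v:F\to\mathbb Q\cup\{\infty\}$ that is trivial on $k$. An \textit{$F$-point} of a germ $\Spec(R)$ is a local $k$-homomorphism $\psi$ from $R$ to the valuation ring of $F$. Arcs are the $K((t))$-points. Put $v_\psi=v\circ\psi$ and, for $\G=R[g_1W^{b_1},\dots,g_rW^{b_r}]$,
$$v_\psi(\G)=\min_i v_\psi(g_i)/b_i.$$
This depends only on the integral closure of $\G$. Clearly
$$v_\psi(\G\odot\mathcal H)=\min\{v_\psi(\G),v_\psi(\mathcal H)\},\qquad v_\psi(\G(w))=v_\psi(\G)/w.$$
We also write $v_\psi$ for the value on functions and algebras pulled back by a projection. In the situation of Definition \ref{def:transv}, the inclusion $\mathcal R\subset\G$ and Theorem \ref{thm:elim} give
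\begin{equation}\label{eq:E}
v_\psi(\mathcal R)\geq v_\psi(\G),\quad\text{with equality if }\psi(f_i)=0\text{ for all }i.
\end{equation}

Let $z$ be coordinates on $V^{(n)}$. By Hensel's lemma, a point $\varphi$ is determined by $\varphi(z)$ and by the map that it induces on residue fields. Moreover, if $h=(h_1,\dots,h_n)$ has entries of positive valuation, there is a unique point $\varphi+h$ with the same residue map and coordinates $\varphi(z)+h$. It satisfies Taylor's formula
\begin{equation}\label{eq:Taylor}
(\varphi+h)(g)=\sum_\alpha\varphi(\partial^\alpha g)\,h^\alpha,
\end{equation}
where the series converges for $v$.

\begin{Lemma}\label{lem:ball}
Let $\G$ be differential and $s>0$. If $v_\varphi(\G)\geq s$ and $v(h_i)\geq s$ for all $i$, then $v_{\varphi+h}(\G)\geq s$.
\end{Lemma}

\begin{proof}
For $gW^b\in\G$ we have $v_\varphi(\partial^\alpha g)\geq(b-|\alpha|)s$ for all $\alpha$. So every term of (\ref{eq:Taylor}) has value at least $bs$.
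\end{proof}

\begin{Def}
Let $s>0$. A point $\psi$ of a smooth germ is \textit{$s$-generic} if
$$v_\psi(\partial^\alpha g)\geq v_\psi(g)-s|\alpha|\quad\text{for all }g\text{ and }\alpha.$$
\end{Def}

The inequality then holds for every differential operator of order at most $|\alpha|$, so the notion does not depend on the coordinates. An $s$-generic point is $s'$-generic for $s'\geq s$. Its image by a transversal projection is $s$-generic.

\begin{Lemma}\label{lem:generic}
Let $\psi$ be $s$-generic and let $\G$ be any Rees algebra.
\begin{enumerate}
\item We have $v_\psi(g)\leq s\,\nu_\xi(g)$ for all $g$. Hence $v_\psi(\G)\leq s\,\ord_\xi\G$.
\item If $v_\psi(\G)\geq s$, then $v_\psi(\Diff(\G))=v_\psi(\G)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), choose $\alpha$ with $|\alpha|=\nu_\xi(g)$ and $\partial^\alpha g$ a unit. For (2), let $a=v_\psi(\G)$, $gW^b\in\G$ and $|\alpha|<b$. Then $v_\psi(\partial^\alpha g)\geq ab-s|\alpha|\geq a(b-|\alpha|)$.
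\end{proof}

Generic points come from Gauss valuations.

\begin{Lemma}\label{lem:Gauss}
Let $\varphi$ be an $F$-point of $V^{(n)}$, and let $c\in F$ have value $s>0$. Let $u_1,\dots,u_n$ lie in the valuation ring of an extension of $F$, with residues algebraically independent over the residue field of $F$. Then $\psi=\varphi+cu$ satisfies
$$v_\psi(g)=\min_\alpha\{v_\varphi(\partial^\alpha g)+s|\alpha|\}.$$
In particular $\psi$ is $s$-generic. If $\varphi$ is $s$-generic too, then $v_\psi=v_\varphi$.
\end{Lemma}

\begin{proof}
For $g\neq0$ the minimum is finite and is attained by finitely many $\alpha$. Divide (\ref{eq:Taylor}) by an element of $F$ with this value. The residue of the quotient is a nonzero polynomial in the residues of the $u_i$, so it is not zero. This proves the formula. The point $\psi$ is $s$-generic because $\partial^\gamma\partial^\alpha$ is an integer multiple of $\partial^{\alpha+\gamma}$. If $\varphi$ is $s$-generic, the minimum is attained at $\alpha=0$.
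\end{proof}

\subsection{Persistence, thresholds and projections}

The next formula is due to \cite{BEP1,BEP2}, where $v_\psi(\G_X)$ is denoted by $r_{X,\psi}$. We include the short computation.

\begin{Prop}\label{prop:rho}
If $\G_X$ is a differential algebra satisfying \ref{par:pres}(1), then $\rho_{X,\psi}=\lfloor v_\psi(\G_X)\rfloor$.
\end{Prop}

\begin{proof}
Suppose that $m_0=\dots=m_{s-1}=m$. Formal coordinates at $\xi_s$ on the transform of $V^{(n)}_K\times\mathbb A^1_K$ are $t$ and $z'=(z-\psi(z))/t^s$. The transform of $gW^b\in\G_X$ is given by
$$t^{-bs}g=\sum_\alpha\psi(\partial^\alpha g)\,t^{s(|\alpha|-b)}z'^\alpha.$$
It has order at least $b$ if and only if $v_\psi(\partial^\alpha g)\geq(s+1)(b-|\alpha|)$ for all $\alpha$. Hence $m_s=m$ if and only if $v_\psi(\G_X)\geq s+1$.
\end{proof}

Let $\psi$ be an arc in $V^{(n)}$ and let $s\geq1$. Truncating its coordinates, we can write
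\begin{equation}\label{eq:trunc}
\psi=\varphi+t^su,
\end{equation}
where $\varphi(z)$ consists of polynomials of degree less than $s$, and $u(0)$ is the coefficient of $t^s$ in $\psi(z)$. The arc $\varphi$ is a $K_{s-1}(\psi)((t))$-point. By (\ref{eq:Taylor}), $K_s(\psi)$ is the algebraic closure of $K_{s-1}(\psi)(u(0))$. Lemma \ref{lem:Gauss} now gives the following.

\begin{Lemma}\label{lem:threshold}
An arc $\psi$ in $V^{(n)}$ with $\Delta_s(\psi)\geq n$ is $s$-generic.\qed
\end{Lemma}

The next lemma allows us to compute thresholds after eliminating variables.

\begin{Lemma}\label{lem:algebraic}
In the situation of Definition \ref{def:transv}, let $\psi$ be an arc in $V$, with image $\psi'$ in $V'$. Let $s\geq0$ be an integer with $v_\psi(\G)\geq s$ and $v_\psi(f_i)>b_is$ for all $i$. Then $K_j(\psi)=K_j(\psi')$ for $0\leq j\leq s$.
\end{Lemma}

\begin{proof}
For $j=0$ this holds because the residue fields agree. Let $1\leq j\leq s$, and use coordinates $(x,y)$, where $y$ are coordinates on $V'$. Write $\psi=\varphi+t^ju$ as in (\ref{eq:trunc}), with $u(0)=(\bar x,\bar y)$. By Lemma \ref{lem:ball}, $v_\varphi(\G)\geq j$. Hence in
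$$t^{-b_ij}\psi(f_i)=\sum_\alpha t^{(|\alpha|-b_i)j}\varphi(\partial^\alpha f_i)\,u^\alpha$$
the coefficient of each $u^\alpha$ lies in $K_{j-1}(\psi)[[t]]$.

Set $t=0$. The left side vanishes. The right side becomes a polynomial in $\bar x_i$ and $\bar y$ over $K_{j-1}(\psi)$, which is monic of degree $b_i$ in $\bar x_i$. So each $\bar x_i$ is algebraic over $K_{j-1}(\psi)(\bar y)$. By induction on $j$, this field is contained in $K_j(\psi')$. Therefore $K_j(\psi)\subset K_j(\psi')$, and the other inclusion is clear.
\end{proof}

\subsection{Reformulation for towers}

Fix a tower down to dimension $\ell$. For an arc $\psi$ in $X$ through $\xi$, let $\sigma_{d+1}(\psi)=\lfloor v_\psi(\G_X)\rfloor$, and define $\A_{d+1}$ as before. For $\ell\leq e\leq d$ put
$$q_e(\psi)=\frac{\sigma_{e+1}(\psi)-v_\psi(D_e)}{\sigma_e(\psi)},$$
$$\A_e=\{\psi\in\A_{e+1}:\ q_e(\psi)=w_e\ \text{ and }\ v_\psi(H)\geq\sigma_e(\psi)\text{ for all }H\in E_e\}.$$

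\begin{Thm}\label{thm:tower}
For any tower over a perfect field, $\sup_{\psi\in\A_{\ell+1}}q_\ell(\psi)=w_\ell$. If $w_\ell<\infty$, then $\A_\ell\neq\emptyset$.
\end{Thm}

Theorems \ref{thm:main} and \ref{thm:stages} follow by applying this to the towers of Remark \ref{rem:towers}, for $\ell=d,d-1,\dots$ in turn. Indeed, Proposition \ref{prop:rho} identifies the two definitions of $\sigma_{d+1}$, and each application shows that the two definitions of $\A_\ell$ agree. For the count of hypersurfaces, note that $v_\psi(H)=0$ if $\xi\notin H$.

\section{Proof of the main result}

We keep the tower fixed and write $\psi^{(e)}$ for the image of $\psi$ in $V^{(e)}$. We prove the inequality in Theorem \ref{thm:upper}, and construct the arcs that show it is sharp in Theorem \ref{thm:exist}.

\subsection{The upper bound}

\begin{Thm}\label{thm:upper}
Let $\ell\leq e\leq d$ and $\psi\in\A_{e+1}$, and write $\sigma_i=\sigma_i(\psi)$. Then:
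\begin{enumerate}
\item[(a)] $v_\psi(\G^{(e)})\geq\sigma_{e+1}$;
\item[(b)] $K_j(\psi^{(e)})=K_j(\psi)$ for $j<\sigma_{e+1}$;
\item[(c)] $\psi^{(e)}$ is $\sigma_e$-generic;
\item[(d)] $q_e(\psi)\leq w_e$;
\item[(e)] if $e>\ell$ and $\psi\in\A_e$, then $v_\psi(\T^{(e)})\geq\sigma_e$.
\end{enumerate}
\end{Thm}

\begin{proof}
We first deduce (d) and (e) from (a) and (c). By Lemma \ref{lem:generic}(1), $v_\psi(D_e)$ is finite and
\begin{equation}\label{eq:chain}
\sigma_{e+1}-v_\psi(D_e)\leq v_\psi(\G^{(e)})-v_\psi(D_e)=v_\psi(\N^{(e)})\leq w_e\sigma_e.
\end{equation}
This is (d). If $e>\ell$ and $\psi\in\A_e$, equality holds throughout (\ref{eq:chain}). Each of the three factors of (\ref{eq:T}) then has value at least $\sigma_e$, and Lemma \ref{lem:generic}(2) gives (e).

We prove (a), (b) and (c) by descending induction. For $e=d$, formula (\ref{eq:E}) gives
$$v_\psi(\G^{(d)})\geq v_\psi(\Diff(\G^{(d)}))=v_\psi(\G_X)\geq\sigma_{d+1}.$$
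Since $\psi(f_i)=0$, Lemma \ref{lem:algebraic} gives (b), even for $j=\sigma_{d+1}$. As $\sigma_d\leq\sigma_{d+1}$, it follows that $\Delta_{\sigma_d}(\psi^{(d)})\geq d$, and Lemma \ref{lem:threshold} gives (c).

Assume the theorem for some $e>\ell$, and let $\psi\in\A_e$. By (\ref{eq:E}) and (e),
$$v_\psi(\G^{(e-1)})\geq v_\psi(\Diff(\G^{(e-1)}))\geq v_\psi(\T^{(e)})\geq\sigma_e.$$
This is (a) for $e-1$. The monic element $fW^b\in\T^{(e)}$ satisfies $v_\psi(f)\geq b\sigma_e$. So Lemma \ref{lem:algebraic} applies to $\psi^{(e)}$ with $s=\sigma_e-1$. Together with (b) for $e$, it gives (b) for $e-1$.

If $\sigma_{e-1}<\sigma_e$, we deduce that $\Delta_{\sigma_{e-1}}(\psi^{(e-1)})\geq e-1$, and (c) follows from Lemma \ref{lem:threshold}. If $\sigma_{e-1}=\sigma_e$, then (c) holds because $\psi^{(e-1)}$ is the image of the $\sigma_e$-generic arc $\psi^{(e)}$.
\end{proof}

\subsection{Construction of extremal arcs}

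\subsubsection*{An auxiliary result}

We shall first construct a point over an algebraically closed valued field. It must then be turned into an arc while keeping track of the transcendental elements on which each coefficient depends. In characteristic zero Puiseux expansions would suffice. In general we use the following lemma.

\begin{Lemma}\label{lem:Epp}
Let $\kappa$ be an algebraically closed field and $\Omega$ an algebraically closed valued field. Let $\kappa\subset F_0\subset\dots\subset F_q\subset\Omega$ be subfields such that the valuation ring of each $F_i$ is a discrete valuation ring essentially of finite type over $\kappa$. After replacing the $F_i$ by nested finite extensions in $\Omega$, there are $t\in F_0$ and coefficient fields $\kappa\subset L_0\subset\dots\subset L_q$ such that the chain of completions of the $F_i$ is
$$L_0((t))\subset\dots\subset L_q((t)).$$
\end{Lemma}

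\begin{proof}
The hypothesis on the valuation rings is preserved by finite extensions, by finiteness of normalization. Call an extension $F\subset E$ of such fields \textit{smooth} if it has ramification index one and separable residue extension. Equivalently, the valuation ring of $E$ is a localization of a smooth algebra over that of $F$. By base change, $F'\subset F'E$ is then smooth for every finite extension $F'$ of $F$.

We use the following form of Epp's theorem \cite{Epp}: for any extension $F\subset E$ of such fields, there is a finite extension $F'$ of $F$ for which $F'\subset F'E$ is smooth. See \cite[Lemma 2.13]{dJ} or \cite[Tag 09II]{St}.

For $i=q-1,\dots,0$ in turn, apply this to $F_i\subset F_{i+1}$, and replace $F_i,\dots,F_q$ by their composita with $F'$. The steps treated earlier remain smooth. At the end all the steps are smooth, so a uniformizer $t$ of $F_0$ is a uniformizer of every $F_i$.

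By Cohen's theorem \cite[Theorem 28.3]{Mat}, a subfield of a complete local ring over which the residue field is separable is contained in a coefficient field. Starting from $\kappa$, we can therefore choose $L_0,L_1,\dots,L_q$ successively.
\end{proof}

\subsubsection*{The existence theorem}

\begin{Thm}\label{thm:exist}
If $w_\ell<\infty$, then $\A_\ell\neq\emptyset$. If $w_\ell=\infty$, then $q_\ell$ is unbounded on $\A_{\ell+1}$.
\end{Thm}

\begin{proof}
Choose coordinates $y_1,\dots,y_\ell$ on $V^{(\ell)}$. For $e>\ell$, let $y_e$ be the fiber coordinate of $V^{(e)}\to V^{(e-1)}$. Let $\kappa$ be an algebraic closure of the common residue field of the germs.

Take indeterminates $\pi$ and $u_e=(u_{e,1},\dots,u_{e,e})$ for $\ell\leq e\leq d$. Let $\Omega$ be an algebraic closure of $\kappa(u_\ell,\dots,u_d)(\pi)$, with an extension $v$ of the $\pi$-adic valuation. For $\ell-1\leq e\leq d$, let $\Omega_e\subset\Omega$ be the algebraic closure of $\kappa(u_\ell,\dots,u_e)(\pi)$. Its residue field is algebraic over $\kappa(u_\ell,\dots,u_e)$. For $e=\ell-1$ the list of the $u$'s is empty.

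\medskip\noindent\textit{Step 1: a point over $\Omega$.}
We construct rational numbers $1=s_\ell\leq\dots\leq s_{d+1}$, elements $c_e\in\Omega_{\ell-1}$ of value $s_e$, and $\Omega_{e-1}$-points $\varphi_e$ of $V^{(e)}$ for $\ell\leq e\leq d$. Put
$$\chi_e=\varphi_e+c_eu_e.$$
This is an $\Omega_e$-point, and it is $s_e$-generic by Lemma \ref{lem:Gauss}. We shall arrange that
\begin{equation}\label{eq:step}
v_{\chi_e}(\G^{(e)})\geq s_e,\qquad v_{\chi_e}(\N^{(e)})=w_es_e,\qquad v_{\chi_e}(H)\geq s_e\quad(H\in E_e).
\end{equation}

Let $\varphi_\ell$ be the constant point $R_\ell\to\kappa$. Then $v_{\chi_\ell}=\nu_\xi$ by Lemma \ref{lem:Gauss}, so (\ref{eq:step}) holds for $e=\ell$.

Suppose that (\ref{eq:step}) holds for $e$. If $w_e<\infty$, define
\begin{equation}\label{eq:s}
s_{e+1}=v_{\chi_e}(\G^{(e)})=v_{\chi_e}(D_e)+w_es_e,
\end{equation}
which is finite by Lemma \ref{lem:generic}(1). If $w_e=\infty$, which forces $e=\ell<d$, let $s_{\ell+1}\geq1$ be an arbitrary rational number. In both cases Lemma \ref{lem:generic}(2) gives $v_{\chi_e}(\Diff(\G^{(e)}))\geq s_{e+1}$, with equality in the first case.

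If $e<d$, let $f$ be the monic polynomial for $\T^{(e+1)}$. Since $\Omega_e$ is algebraically closed, $\chi_e$ extends to the finite local $R_e$-algebra $R_{e+1}/(f)$. Let $\varphi_{e+1}$ be the resulting $\Omega_e$-point of $V^{(e+1)}$. By (\ref{eq:E}), $v_{\varphi_{e+1}}(\T^{(e+1)})\geq s_{e+1}$. By Lemma \ref{lem:ball}, the same holds at $\chi_{e+1}$. So all the factors of (\ref{eq:T}) in dimension $e+1$ have value at least $s_{e+1}$ at $\chi_{e+1}$. With Lemma \ref{lem:generic}(1) for the opposite inequality on $\N^{(e+1)}$, this proves (\ref{eq:step}) for $e+1$.

Finally, the map of germs $X\to V^{(d)}$ is finite. It is surjective because the two germs have the same Krull dimension. So $\chi_d$ lifts to an $\Omega$-point $\chi$ of $X$, and (\ref{eq:E}) gives
\begin{equation}\label{eq:top}
v_\chi(\G_X)=s_{d+1}.
\end{equation}
The image of $\chi_{e+1}$ in $V^{(e)}$ is $\chi_e+c_{e+1}(u_{e+1,1},\dots,u_{e+1,e})$. Since $s_{e+1}\geq s_e$, Lemma \ref{lem:Gauss} shows that it defines the same valuation as $\chi_e$. Consequently
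\begin{equation}\label{eq:coords}
v_\chi|_{R_e}=v_{\chi_e},\qquad \chi(y_i)=\varphi_e(y_i)+\sum_{e'=e}^{d}c_{e'}u_{e',i}\quad(i\leq e).
\end{equation}

\medskip\noindent\textit{Step 2: passage to an arc.}
Choose nested finite extensions $F_e\subset\Omega_e$ of $\kappa(u_\ell,\dots,u_e)(\pi)$, for $\ell-1\leq e\leq d$, such that:
\begin{itemize}
\item $F_{\ell-1}$ contains $c_\ell,\dots,c_{d+1}$;
\item $F_{e-1}$ contains the coordinates of $\varphi_e$;
\item $F_d$ contains the coordinates of $\chi$ in $V^{(n)}$.
\end{itemize}
By Lemma \ref{lem:Epp} we may assume that their completions are $L_{\ell-1}((t))\subset\dots\subset L_d((t))$. The point $\chi$ takes values in the henselization of $F_d$, so it defines an arc $\psi$ in $X$ with coefficients in $L_d$.

We have $v_\psi=Nv_\chi$, where $N=\ord_t\pi$, and all the numbers $Ns_e=\ord_tc_e$ are integers. The constant terms $\bar u_{e,i}\in L_e$ of the series $u_{e,i}$ are algebraically independent over $\kappa$, and $L_e$ is algebraic over $\kappa(\bar u_\ell,\dots,\bar u_e)$.

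We claim that, for $\ell\leq e\leq d$ and $j=Ns_e$,
\begin{equation}\label{eq:claim}
K_{j-1}(\psi)=K_{j-1}(\psi^{(e)})\quad\Longrightarrow\quad\sigma_e(\psi)\leq Ns_e.
\end{equation}
By (\ref{eq:coords}), the coefficients of order less than $j$ in $\psi(y_1),\dots,\psi(y_e)$ lie in $L_{e-1}$. So $K_{j-1}(\psi^{(e)})$ is contained in the algebraic closure of $L_{e-1}$. The coefficient of $t^j$ in $\psi(y_i)$ has the form
$$a_i+\sum_{e'\geq e}\gamma_{e'}\bar u_{e',i},\qquad a_i,\gamma_{e'}\in L_{e-1},\quad\gamma_e\neq0.$$
These $e$ elements are algebraically independent over $L_{e-1}$. Under the hypothesis of (\ref{eq:claim}) it follows that $\Delta_j(\psi)\geq e$, which proves the claim.

\medskip\noindent\textit{Step 3: the arc is extremal.}
By (\ref{eq:top}), $\sigma_{d+1}(\psi)=Ns_{d+1}$. Lemma \ref{lem:algebraic} and (\ref{eq:claim}) give $\sigma_d(\psi)\leq Ns_d$, so $\psi\in\A_{d+1}$.

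Suppose that $\psi\in\A_{e+1}$ and $\sigma_{e+1}(\psi)=Ns_{e+1}$. By Theorem \ref{thm:upper}(b) and (\ref{eq:claim}), $\sigma_e(\psi)\leq Ns_e$. If $w_e<\infty$, then (\ref{eq:s}) and (\ref{eq:coords}) give
$$q_e(\psi)=\frac{w_eNs_e}{\sigma_e(\psi)}\geq w_e.$$
Theorem \ref{thm:upper}(d) forces equality. Moreover $v_\psi(H)\geq Ns_e\geq\sigma_e(\psi)$ for $H\in E_e$. Hence $\psi\in\A_e$. If $e>\ell$, then $w_e>0$, so the equality also gives $\sigma_e(\psi)=Ns_e$ and the induction continues.

Thus $\psi\in\A_{\ell+1}$ in all cases, and $\psi\in\A_\ell$ if $w_\ell<\infty$. If $w_\ell=\infty$, then $D_\ell=0$ and $q_\ell(\psi)\geq s_{\ell+1}$, which was arbitrary.
\end{proof}

Theorems \ref{thm:upper} and \ref{thm:exist} prove Theorem \ref{thm:tower}, and hence Theorems \ref{thm:main} and \ref{thm:stages}.

\subsection{Consequences of the main result}

In the next two corollaries $k$ is any perfect field, $\xi\in\Mm(X)$, and we use the tower of \ref{par:orders}. The first corollary contains formula (\ref{eq:BEP}).

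\begin{Cor}\label{cor:BEP}
Every arc $\psi$ through $\xi$ satisfies
$$\ord^{(d)}_\xi(X)\cdot\ord(\psi)\ \leq\ r_{X,\psi}\ \leq\ \ord^{(d)}_\xi(X)\cdot\sigma_d(\psi).$$
For some arc the three numbers are finite and equal to $\rho_{X,\psi}$.
\end{Cor}

\begin{proof}
By (\ref{eq:E}), $r_{X,\psi}=v_\psi(\G^{(d)})$, which gives the first inequality. As $w_d\geq1$, the second is clear unless $\sigma_d(\psi)<r_{X,\psi}$. In that case $\psi^{(d)}$ is $\sigma_d(\psi)$-generic by Lemmas \ref{lem:algebraic} and \ref{lem:threshold}, and Lemma \ref{lem:generic}(1) applies.

The arc constructed in Theorem \ref{thm:exist} for $\ell=d$ has $\sigma_d(\psi)=N$ and $r_{X,\psi}=\rho_{X,\psi}=Nw_d$. It also has $v_\psi=N\nu_\xi$ on $R_d$. Since $\psi(f_i)=0$, (\ref{eq:monic}) gives $v_\psi(x_i)\geq N$. Hence $\ord(\psi)=N$.
\end{proof}

\begin{Cor}\label{cor:divisors}
Let $\ell=\dim\overline{\{\xi\}}+1$, and suppose that $\ord^{(e)}_\xi(X)<\infty$ for $\ell\leq e\leq d$. Then $v_\psi/\sigma_\ell(\psi)$ is a divisorial valuation of $k(X)$ for every $\psi\in\A_\ell$. The number of valuations obtained in this way is between $1$ and $m$.
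\end{Cor}

\begin{proof}
The quotients $\sigma_e/\sigma_\ell=w_\ell\cdots w_{e-1}$ are constant on $\A_\ell$. We show by induction on $e$ that the restriction of $v_\psi/\sigma_\ell$ to $R_e$ does not depend on $\psi\in\A_\ell$. The ring $R_\ell$ is a discrete valuation ring, and $v_\psi(\N^{(\ell)})=w_\ell\sigma_\ell$ by (\ref{eq:chain}). So $v_\psi=\sigma_\ell\nu_\xi$ on $R_\ell$.

Let $e>\ell$, let $fW^b\in\T^{(e)}$ be the monic element, and write $x=y_e$. Use $\psi$ to regard elements of $R_{e-1}[x]$ as polynomials over an algebraic closure of $K((t))$. By Theorem \ref{thm:upper}(e), the coefficient of $U^j$ in $f(\psi(x)+U)$ has value at least $(b-j)\sigma_e$. So the roots $\theta_1,\dots,\theta_b$ of $f$ satisfy $v(\theta_i-\psi(x))\geq\sigma_e$.

Consider the Gauss valuation $\tilde v(\sum a_jU^j)=\min_j\{v(a_j)+j\sigma_e\}$. It is invariant under translations of $U$ by elements of value at least $\sigma_e$. For $g\in R_{e-1}[x]$, Theorem \ref{thm:upper}(c) therefore gives
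$$v_\psi(g)=\tilde v\bigl(g(\psi(x)+U)\bigr)=\frac1b\,\tilde v\Bigl(\prod_i g(\theta_i+U)\Bigr).$$
The product is the image of the resultant $\mathrm{Res}_x(f(x),g(x+U))\in R_{e-1}[U]$. So $v_\psi(g)/\sigma_\ell$ is independent of $\psi$. Since $R_e=R_{e-1}[x]+f^MR_e$ for every $M$, the same holds for all $g\in R_e$.

The valuation so obtained on $R_d$ is finite on nonzero elements. As $X\to V^{(d)}$ is finite of generic rank $m$, it has at most $m$ extensions to the germ of $X$, and each induces a valuation of $k(X)$.

On $k(y_1,\dots,y_d)$ the valuation is induced, through $\chi_d$, by that of the field $\Omega$ in the proof of Theorem \ref{thm:exist}. The residue field of $\Omega$ has transcendence degree $\mathrm{trdeg}_k\Omega-1$ over $k$. In any extension of valued fields, the residual transcendence degree is at most that of the extension. So the restriction to $k(y_1,\dots,y_d)$, which is nontrivial, has residual transcendence degree $d-1$. This number is unchanged in algebraic extensions, so our valuations of $k(X)$ are divisorial.
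\end{proof}

\begin{Rem}
The Hilbert--Samuel function can be used in place of the multiplicity. If $\G_{HS}$ is Hironaka's presentation of its maximum stratum \cite{Hir}, then $\Diff(\G_{HS}\odot\G_X)$ is a presentation too, because the Hilbert--Samuel function determines the multiplicity. This algebra contains the $f_iW^{b_i}$, so Theorem \ref{thm:tower} applies to towers built from it. By the proof of Proposition \ref{prop:rho}, $\sigma_{d+1}(\psi)$ is then the number of blow ups along the graph of $\psi$ needed to lower the Hilbert--Samuel function.
\end{Rem}

The first of the following examples shows that Nash multiplicity sequences alone do not suffice in the Main Theorem. The second shows that Theorem \ref{thm:stages} needs its hypothesis on the characteristic.

\begin{Ex}\label{ex:necessary}
In characteristic zero, consider the origin of the threefold
$$X_a=\{x^2-y^2+z^a=0\}\subset\mathbb A^4,\qquad a\geq2.$$
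Up to integral closure, $\G^{(3)}$ is generated by $yW$ and $z^aW^2$. So $\ord^{(3)}_\xi(X_a)=1$ and $\ord^{(2)}_\xi(X_a)=a/2$.

The Nash multiplicity sequence of an arc consists of $\rho$ terms equal to $2$ followed by terms equal to $1$, and $\ord(\psi)\leq\rho$. Conversely, for $1\leq j\leq\rho\leq\infty$, the arc $(t^\rho,t^\rho,0,t^j)$ has order $j$ and persistence $\rho$, where $t^\infty=0$. Hence the set of pairs formed by the order and the Nash multiplicity sequence of an arc is the same for all $a$.
\end{Ex}

\begin{Ex}\label{ex:charp}
In characteristic two, let $X=\{x^2+y^5=0\}$. Up to integral closure, its elimination algebra is generated by $y^4W$. After blowing up the origin, the transform is generated by $y^3W$. So $D_1=3H$ with $H=\{y=0\}$, and $\word^{(1)}=0$.

On the strict transform $X_1=\{x_1^2+y^3=0\}$, Proposition \ref{prop:rho} gives $\rho_{X_1,\psi}=2v_\psi(H)$. The quotient in Theorem \ref{thm:stages} is therefore $-v_\psi(H)/\sigma_1(\psi)$, which is at most $-1/2$ for every $\psi\in\A_2$.
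\end{Ex}

\end{document}
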